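\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title[Fibered Dehn twists without monotonicity]{Exact triangle for fibered
Dehn twists without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact triangle for fibered Dehn twists in every closed
symplectic manifold and in every codimension, over the real Novikov
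field. Wehrheim and Woodward obtained it under exactness or
monotonicity assumptions. The vanishing cycle may be obstructed. Its
composition with its transpose nevertheless carries a bounding
cochain, and this brane is the third term of the triangle. As an
application we extend Seidel's long exact sequence to arbitrary closed
symplectic manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Seidel \cite{se:lo} showed that the Floer cohomology of two exact
Lagrangians before and after a Dehn twist fits into a long exact
sequence. Wehrheim and Woodward \cite[Theorem 1.3]{ww} extended the
sequence to {\em fibered} Dehn twists, the monodromies of Morse-Bott
degenerations. Their theorem concerns exact or monotone manifolds,
Lagrangians of minimal Maslov number at least three, and vanishing
cycles of codimension at least two. Maslov number two and codimension
one are treated there under further assumptions. They expected the
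triangle to persist whenever Floer cohomology can be defined. Here we
prove it for all closed symplectic manifolds, with no assumption on
the holomorphic disks bounded by the vanishing cycle.

Let $(M,\omega)$ be a closed connected symplectic manifold. We use the
Floer theory of Fukaya-Oh-Ohta-Ono \cite{fooo}, in the form given by
Fukaya \cite{fu}. The coefficients are the Novikov field $\Lambda$
over $\R$, with variable $T$, valuation ring $\Lambda_0$ and maximal
ideal $\Lambda_+$. Gradings are by $\Z_2$. A {\em brane} in $M$ is a
compact, oriented, spin, possibly immersed Lagrangian together with a
bounding cochain. Lagrangian correspondences carry brane structures in
the same way. Two of them, $K$ and $K'$, have a composition $K\circ
K'$, which we read from left to right. The diagonal $\Delta\subset
M^-\times M$ has a brane structure that acts as the identity. For a
symplectomorphism $\tau$ and a brane $L$, we give $\tau L$ and
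$\graph(\tau)=(\id\times\tau)\Delta$ the transported brane structures.

\begin{definition}[Spherically fibered coisotropics, \cite{ww}]
A closed connected coisotropic submanifold $C\subset M$ of codimension
$c\ge1$ is {\em spherically fibered} if its null leaves are the fibers
of a bundle $p:C=P\times_{SO(c+1)}S^c\to B$, where $P\to B$ is a
principal $SO(c+1)$-bundle.
\end{definition}

Such a submanifold determines a fibered Dehn twist $\tau_C$ up to
Hamiltonian isotopy. It also defines Lagrangian correspondences $C$
from $B$ to $M$ and $C^t$ from $M$ to $B$. The third term of the
triangle in \cite{ww} is the composition of the functors of $C^t$ and
$C$. Without monotonicity these functors need not exist, because $C$
may have no bounding cochain. This already happens for a level set of
the diagonal circle action on $(\C P^1)^3$; see \cite{lll}. The
geometric composition
$$ Z:=C\times_BC=\{(m,m')\in C\times C \mid p(m)=p(m')\}\subset M^-\times M $$
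is always an embedded Lagrangian, and it turns out to be the right
replacement.

\begin{theorem}[Exact triangle for fibered Dehn twists]\label{main}
Let $M$ be a closed symplectic manifold and $C\subset M$ a spherically
fibered coisotropic submanifold of any codimension $c\ge1$. Then
$Z=C\times_BC$ has a brane structure for which there is an exact
triangle
$$ Z\longrightarrow\Delta\longrightarrow\graph(\tau_C)\longrightarrow Z[1] $$
in the derived Fukaya category $D\Fuk(M^-\times M)$.
\end{theorem}

In particular $Z$ is always unobstructed. From now on it carries this
brane structure. Applying the triangle to a pair of branes gives the
following.

\begin{theorem}[Floer version]\label{floer}
For any branes $L^0,L^1$ in $M$ there is a long exact sequence
$$ \cdots\to HF(L^0,L^1\circ Z)\to HF(L^0,L^1)\to HF(L^0,\tau_CL^1)\to\cdots. $$
In general position, the complex computing the first term has a basis
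consisting of the pairs $(m_0,m_1)\in(L^0\cap C)\times(L^1\cap C)$
with $p(m_0)=p(m_1)$.
\end{theorem}

These pairs are the generators of the quilted complex in \cite{ww}.
When $C$ is unobstructed, one can ask whether $Z$ is also the
composition of $C^t$ and $C$ as a brane. To state our answer, let
$$ \Pi=\{(\omega(A),2c_1(A))\mid A\in H_2(M;\Z)\}\subset\R\times\Z. $$
Call a cochain on an embedded Lagrangian {\em homogeneous} if it is a
sum of terms $T^\lambda a$ with $(\lambda,1-\deg a)\in\Pi$.

\begin{theorem}[Quilted form of the third term]\label{third}
Suppose that $c\ge2$, that $H^1(B;\Z_2)=0$, and that $C$ and $C^t$ are
equipped with brane structures. Then $Z\cong C^t\circ C$, up to a
shift, in each of the following cases:
\begin{enumerate}
\item[(a)] $c$ is even and $H^{\odd}(B;\R)=0$;
\item[(b)] the bounding cochains of $C$ and $C^t$ are homogeneous, and
$H^d(Z;\R)=0$ whenever $(\lambda,1-d)\in\Pi$ for some $\lambda>0$.
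\end{enumerate}
\end{theorem}

Case (b) applies if $M$ is monotone and the cochains are zero, which
is the situation of \cite{ww}. It also applies if $c_1(M)=0$ and the
cochains have degree one.

A Lagrangian sphere $C$ is the case in which $B$ is a point. We call
it {\em totally unobstructed} if every element of
$H^{\odd}(C;\Lambda_+)$ is a bounding cochain in the minimal model of
its $A_\infty$ algebra. In even dimension this just means
unobstructed.

\begin{theorem}[Seidel's triangle on closed manifolds]\label{sphere}
Let $C$ be a totally unobstructed Lagrangian sphere of dimension at
least two in a closed symplectic manifold. Then $C$ has a bounding
cochain such that, for all branes $L^0,L^1$, there is a long exact
sequence
$$ \cdots\to HF(C,L^1)\otimes HF(L^0,C)\to HF(L^0,L^1)\to HF(L^0,\tau_CL^1)\to\cdots, $$
where the first term is taken up to a shift.
\end{theorem}

The closest earlier results besides \cite{ww} are the following. Oh
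\cite{oh} proved Seidel's sequence for Lagrangian spheres in
Calabi-Yau manifolds. Mak and Wu \cite{mw} obtained the triangle of
correspondences in the exact and monotone cases, over $\Z_2$ and
including codimension one, from a Lagrangian cobordism. They mention
general symplectic manifolds as work in progress; we know of no
published account. When $C$ is a free zero level of a moment map, Li
\cite{li} showed that $C\times_BC$ is unobstructed if $M$ is spin, and
Xiao \cite{xiao} studied the unobstructedness of $C$ after bulk
deformation.

Our proof computes one composition in two ways. We place $M$ as the
fiber of a symplectic manifold $E$ with a Lefschetz-Bott singularity,
and use two correspondences lying over circles that enclose the
singularity in a bigon. Their composition is a mapping cone on
$\Delta\to\graph(\tau_C)$. After one of them is pushed past the
singularity, the composition becomes $Z$. Unobstructedness of $Z$ is
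then inherited from the diagonal. The first computation follows the
description of the cup and cap functors of an exact Landau-Ginzburg
model due to Abouzaid-Ganatra and Sylvan; see \cite{sy,jeffs}. The
second is close to the way Biran and Cornea \cite{bc} move Lagrangians
across critical values.

Two limitations should be stated. First, outside Theorems \ref{third}
and \ref{sphere} we do not factor the brane $Z$ through $B$. We expect
such a factorization after a bulk deformation of $B$, but do not prove
it. Second, we work over $\Lambda$ on closed manifolds, so the
integral and exact versions in \cite{ww} are not special cases of our
results.

Section \ref{geometry} constructs $E$ and the two correspondences.
Section \ref{foundations} states the results of \cite{fu} that we use,
together with a locality property of their construction. Theorems
\ref{main} and \ref{floer} are proved in Section \ref{triangle}, and
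Theorems \ref{third} and \ref{sphere} in Section \ref{identify}.

\section{Fibered Dehn twists and a Lefschetz-Bott model}\label{geometry}

This section contains all the symplectic geometry needed for the
triangle. Hamiltonian vector fields are defined by
$\omega(\cdot,X_F)=dF$.

\subsection{Fibered Dehn twists}

Write $T^*S^c=\{(u,\xi)\mid |u|=1,\ u\cdot\xi=0\}$, with symplectic
form $d\xi\wedge du$ and moment map $u\wedge\xi$. Fix a connection
$\alpha$ on $P$. By the coisotropic embedding theorem, $C$ has a
neighborhood
$$ N=P\times_{SO(c+1)}\{|\xi|<r\},\qquad
\omega|_N=p^*\omega_B+d\vartheta,\qquad
\vartheta=\xi\cdot du+\langle\alpha,u\wedge\xi\rangle. $$
We use two properties of this associated bundle construction; see
\cite[Section 2.2]{ww}. An equivariant symplectomorphism of fibers
that preserves the moment map induces a symplectomorphism of the
bundles. The Hamiltonian flow of an invariant function is computed
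fiber by fiber.

Let $\mu=|\xi|$ on $N$, and put $\mu=r$ elsewhere. The flow of $\mu$
on $N-C$ is
$$ \sigma_t(u,\xi)=\bigl(\cos(t)u+\sin(t)\xi/\mu,\ \cos(t)\xi-\mu\sin(t)u\bigr). $$
The map $\sigma_\pi(u,\xi)=(-u,-\xi)$ extends smoothly over $C$.
Choose a smooth function $\zeta(\mu)$ that vanishes for $\mu\ge r/2$
and such that $\zeta(\mu)-\pi\mu$ extends to an even smooth function.
The {\em model twist} is $\tau_0=\sigma_{\zeta'(\mu)}$. A {\em fibered
Dehn twist} is a map $\tau=\psi_1\tau_0$, where $\psi_t$ is the flow
of a time-dependent Hamiltonian $h_t$. We fix such a $\tau$, and
assume that its fixed points are non-degenerate.

\subsection{The total space}

We build the total space from flow boxes for a function $H$, as in
V\~u Ng\d{o}c's description of focus-focus singularities \cite{vn}.
Let $W_+$ and $W_-$ be copies of $M\times\R^2$, with coordinates
$(m_\pm,H,s_\pm)$ and symplectic form $\omega+dH\wedge ds_\pm$. The
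flow of $H$ translates $s_\pm$. Write
$$ H+i\mu=\rho e^{i\theta},\qquad 0\le\theta\le\pi. $$
Fix a small $\rho_0<\min(r,1)/4$. Choose cutoff functions
$\beta(\rho)$ and $\kappa(H)$ with $\beta=1$ for $\rho\le\rho_0$,
$\beta=0$ for $\rho\ge2\rho_0$, $\kappa=1$ for $H\le-\rho_0/2$, and
$\kappa=0$ for $H\ge\rho_0/2$. For $\rho>0$ put
$$ k(\mu,H)=\beta(\rho)\,(\mu\theta-H\log\rho+H)+(1-\beta(\rho))\,\kappa(H)\zeta(\mu). $$
Near the axis $\mu=0$, the function $k$ is even in $\mu$ if $H>0$, and
$k-\pi\mu$ is even in $\mu$ if $H<0$. Since $\mu^2$ and $\sigma_\pi$
are smooth, the time-one flow
$$ \Theta_0(m,H,s)=(\sigma_{\partial_\mu k}(m),H,s+\partial_Hk) $$
is a symplectomorphism of $\{\rho>0\}\subset M\times\R^2$.

Next choose $\nu:\R\to[0,1]$ with $\nu=0$ for $H\ge-1$ and $\nu=1$ for
$H\le-3/2$. Let $\Psi$ be the time-one flow of the Hamiltonian
$\nu(H)h_{\nu(H)t}(m)$. It fixes $H$, acts on $m$ by $\psi_{\nu(H)}$,
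and shifts $s$ by a bounded amount. The gluing map
$\Theta=\Psi\Theta_0$ satisfies
\begin{equation}\label{Theta}
\Theta(m,H,s)=\begin{cases}
(m,H,s) & H\ge3/2,\\
(\tau(m),H,s) & H\le-3/2,\\
(\sigma_\theta(m),H,s-\log\rho) & 0<\rho<\rho_0.
\end{cases}
\end{equation}
The last line holds because $\partial_\mu k=\theta$ and
$\partial_Hk=-\log\rho$ there.

The third chart contains the critical locus. It is the associated
bundle
$$ O=P\times_{SO(c+1)}\{(q,w)\in\R^{c+1}\times\R^{c+1}\mid |q||w|<\rho_0\}, $$
where the fiber has the form $dw\wedge dq$ and moment map $q\wedge w$.
It is symplectic for $\rho_0$ small. Put $H=q\cdot w$, $u=q/|q|$ and
$v=w/|w|$, and define
\begin{align*}
e_+(q,w)&=\bigl((u,\xi),H,\log|q|\bigr), & \xi&=|q|w-Hu, && q\ne0,\\
e_-(q,w)&=\bigl((v,\eta),H,-\log|w|\bigr), & \eta&=Hv-|w|q, && w\ne0.
\end{align*}

\begin{lemma}[Transition maps]\label{transition}
The maps $e_\pm$ are symplectomorphisms onto $\{\rho<\rho_0\}\subset
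W_\pm$, and $e_-=\Theta e_+$ where both are defined.
\end{lemma}

\begin{proof}
Both maps are equivariant, and direct substitution gives
$$ w\cdot dq=\xi\cdot du+H\,ds_+,\qquad -q\cdot dw=\eta\cdot dv+H\,ds_-,\qquad
u\wedge\xi=v\wedge\eta=q\wedge w. $$
So they preserve the symplectic forms and moment maps, and
$\rho=|q||w|$. The inverse of $e_+$ is $q=e^{s_+}u$,
$w=e^{-s_+}(\xi+Hu)$, and $e_-$ is inverted similarly. If $q,w\ne0$,
then $\theta$ is the angle between $u$ and $v$, and
\begin{equation}\label{xieta}
\xi=\rho\,(v-(u\cdot v)u),\qquad \eta=\rho\,((u\cdot v)v-u).
\end{equation}
Hence $(v,\eta)=\sigma_\theta(u,\xi)$ and $s_-=s_+-\log\rho$, which
agrees with \eqref{Theta}.
\end{proof}

Glue $W_+$, $W_-$ and $O$ by $\Theta$ and $e_\pm$, and call the result
$E_0$. It is Hausdorff: the function $\min(\rho,\rho_0)$ is continuous
on $E_0$, and any two points at which it takes the same value lie
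together in $O$ or in $W_+$. Thus $E_0$ is a symplectic manifold, and
$H$ is a function on it.

The difference $s_+-s_-$ equals $\log\rho$ for $\rho<\rho_0$, and is
bounded for $\rho\ge\rho_0$. Choose $R>0$ with $s_+-s_-<2R$
everywhere, and let
$$ Q=E_0-\bigl(\{|H|>2\}\cup\{s_+>R\}\cup\{s_-<-R\}\bigr). $$
The set $Q$ is compact. Indeed, on $Q\cap\{\rho\le\rho_0/2\}$ we have
$|q|,|w|\le e^R$, and on the rest of $Q$ the coordinates $H$ and $s_+$
are bounded. The sets $\{s_+>R\}$ and $\{s_-<-R\}$ are disjoint, and
$s_+=s_-$ for $|H|>2$. So the coordinates $(H,s_\pm)$ define a map
$$ \pi:E_0-Q\to\R^2-\Box,\qquad \Box=[-2,2]\times[-R,R]. $$
This is a {\em flat} symplectic bundle: its transition maps are
locally constant, and its symplectic form is locally
$\omega+dH\wedge ds$. The flat structure extends slightly into $Q$.

\subsection{Two correspondences}

Let $g(H)$ be a smooth even function with $g=-R-1$ for $|H|\le2$,
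$g=R+3$ for $|H|\ge3$, and $g'\ne0$ for $2<|H|<3$. The curves
$$ \gamma_+=\{s=R+1\},\qquad \gamma_-=\{s=g(H)\} $$
cross at one point $x$ with $H>0$ and one point $y$ with $H<0$. They
bound a bigon that contains $\Box$. Over them lie the hypersurfaces
$Y_\pm=\pi^{-1}(\gamma_\pm)\subset W_\pm$.

Choose $\rho_1\in(0,\rho_0)$ so small that $-\log\rho_1$ exceeds the
supremum of $s_--s_+$ over $\{\rho\ge\rho_0\}$. Choose a compactly
supported function $\chi(H)$ with
$$ \chi'=2R+2-\log\rho_1\ \text{ on }[-3,3],\qquad \chi'\ge-1\ \text{ everywhere}. $$
The flow of $\chi(H)$ moves only a compact part of $Y_-$. So we can
cut it off to obtain a compactly supported Hamiltonian diffeomorphism
$\phi$ of $E_0$ with
$$ \phi(Y_-)=\{s_-=g(H)+\chi'(H)\},\qquad m_-\circ\phi=m_-\ \text{ on }Y_-. $$

We now close up the two curves. Take a large square $D\subset\R^2$
whose interior contains the bigon and the projection of the support of
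$\phi$ outside $Q$. Attach two disjoint orientable bands to $D$, one
joining the ends of $\gamma_+$ and one joining the ends of $\gamma_-$.
Then add cylindrical ends of infinite area, and call the resulting
surface $S$. Extend the flat bundle from $D-\Box$ to $S-\Box$. Over
the band for $\gamma_\pm$ we take the product with $M$, attached by
the coordinate $m_\pm$ at both ends.

Together with $Q$ this gives a symplectic manifold $E$. It is
translation invariant over the ends, and hence tame. The curves
$\gamma_\pm$ are now circles, and the bigon is the only bounded
component of $S-(\gamma_+\cup\gamma_-)$. We have $Y_\pm\cong
M\times\gamma_\pm$, with projections $m_\pm:Y_\pm\to M$. Define
compact Lagrangian correspondences
$$ A_+=\{(m_+(e),e)\mid e\in Y_+\}\subset M^-\times E,\qquad
A_-=\{(e,m_-(e))\mid e\in Y_-\}\subset E^-\times M, $$
and put $A_-'=(\phi\times\id)A_-$.

\begin{proposition}[Geometric compositions]\label{geom}
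Both of the following compositions are transverse.
\begin{enumerate}
\item[(a)] $A_+\circ A_-$ is the immersed Lagrangian
$\Delta\sqcup\graph(\tau)$. Its two sheets lie over $x$ and $y$
respectively.
\item[(b)] $Z':=A_+\circ A_-'$ is embedded and Hamiltonian isotopic to
$Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The compositions are the images under $(m_+,m_-)$ of $Y_+\cap Y_-$ and
$Y_+\cap\phi(Y_-)$. The first intersection consists of the fibers over
$x$ and $y$, so (a) follows from \eqref{Theta}.

For $|H|\ge2$ we have $g+\chi'>R+1$, so $\phi(Y_-)$ misses $Y_+$
there. For $|H|\le2$ the intersection is given by $s_+=R+1$ and
$s_--s_+=-\log\rho_1$. By the choice of $\rho_1$ it lies in $O$, where
it is the transverse intersection
$$ \{|q|=e^{R+1}\}\cap\{|w|=\rho_1e^{-R-1}\}\cong P\times_{SO(c+1)}(S^c\times S^c)=Z. $$
By \eqref{xieta}, its map to $M\times M$ is $\iota_{\rho_1}$, where
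$$ \iota_t(u,v)=\Bigl(\bigl(u,\,t(v-(u\cdot v)u)\bigr),\ \bigl(v,\,t((u\cdot v)v-u)\bigr)\Bigr). $$
For $0\le t\le\rho_1$ these maps are embeddings into $N\times_BN$, and
$\iota_0$ is the inclusion of $Z$. On $N\times_BN$ the symplectic form
of $M^-\times M$ restricts to $d(\vartheta_2-\vartheta_1)$, where the
subscripts refer to the two factors. Both components of $\iota_t$ have
moment map $t\,u\wedge v$, so the connection terms cancel and
$$ \iota_t^*(\vartheta_2-\vartheta_1)=-t\,(u\cdot dv+v\cdot du)=-t\,d(u\cdot v). $$
Thus $\iota_t$ is an exact isotopy of closed embedded Lagrangians. It
therefore extends to a Hamiltonian isotopy.
\end{proof}

\section{Composition of unobstructed correspondences}\label{foundations}

In this section symplectic manifolds are closed or tame at infinity,
and Lagrangians are compact. Each manifold carries a background class
in $H^2(\,\cdot\,;\Z_2)$. We take zero for $M$ and $E$, and $w_2(P)$
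for $B$. A correspondence from $X_1$ to $X_2$ is relatively spin with
respect to the sum of the two background classes and $w_2(X_1)$.

We follow Seidel's conventions \cite{se:bo}. The differential of
$CF(L^0,L^1)$ counts strips with lower boundary on $L^0$, upper
boundary on $L^1$, and input at the right-hand end. The other common
convention gives the opposite categories.

\subsection{Fukaya's theorems}

\begin{theorem}[Fukaya \cite{fu}]\label{fukaya}
\mbox{}
\begin{enumerate}
\item[(a)] {\rm (Category; Theorem 1.3 and Section 3)} A finite
collection of oriented, relatively spin, immersed Lagrangians in $X$,
whose union has clean self-intersection, defines a unital curved
filtered $A_\infty$ category over $\Lambda_0$. The space $CF(L,L')$
consists of differential forms on $L\times_XL'$. The algebra of a
disjoint union is the sum of the morphism spaces between its
components. A bounding cochain is an odd element $b\equiv0$ modulo
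$\Lambda_+$ with $\sum_k\mathfrak m_k(b,\dots,b)=0$. Branes form an
uncurved category, in which reversal of orientation is the shift.

\item[(b)] {\rm (Drums; Section 8 and Proposition 6.6)} Let $K_{12}$
and $K_{23}$ be branes in $X_1^-\times X_2$ and $X_2^-\times X_3$.
Suppose that their geometric composition $K$ is transverse and has
clean self-intersection. Then $K$ inherits an orientation and a
relative spin structure by a pointwise construction.

A {\em drum} is a holomorphic quilted cylinder with patches in
$X_1,X_2,X_3$ and seams on $K_{12},K_{23},K$. Its patch in $X_2$ is a
strip with upper boundary on $K_{12}$ and lower boundary on $K_{23}$.
Counting drums, with the given cochains inserted on the first two
seams, makes the space $\M$ of forms on $K\times_{X_1\times X_3}K$ a
right $CF(K)$-module, with operations $\mathfrak n_k$.

The constant function $\mathbf 1$ on the diagonal components is {\em
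cyclic}. This means that $\mathfrak n_0(\mathbf 1)\equiv0$ modulo
$\Lambda_+$, and that the reduction $\bar{\mathfrak n}$ of
$a\mapsto\mathfrak n_1(\mathbf 1;a)$ modulo $\Lambda_+$ is an
isomorphism. The equation
\begin{equation}\label{cyclic}
\sum_{k\ge0}\mathfrak n_k(\mathbf 1;b,\dots,b)=0
\end{equation}
has a unique odd solution $b\equiv0$ modulo $\Lambda_+$, and $b$ is a
bounding cochain. The brane $K_{12}\circ K_{23}$ is $(K,b)$.

\item[(c)] {\rm (Functoriality; Theorems 1.7 and 1.8)} Composition
extends to a filtered $A_\infty$ bifunctor, which is associative up to
homotopy equivalence.

\item[(d)] {\rm (Invariance; Sections 13--15)} Different almost
complex structures and auxiliary data are related by
pseudo-isotopies. These identify the gauge classes of bounding
cochains canonically, and are compatible with composition. In
particular symplectomorphisms act on branes, compatibly with
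composition. If $\phi$ is a compactly supported Hamiltonian
diffeomorphism, then $\phi L\cong L$ over $\Lambda$.

\item[(e)] {\rm (Products; Sections 7 and 16)} The product of two
branes is a brane, namely their composition through a point. If
$L^0,L^1,L,L'$ are branes in $M$, then up to shift
\begin{align*}
HF\bigl(L^0,L^1\circ(L^t\circ L')\bigr)&\cong HF(L,L^1)\otimes HF(L^0,L'),\\
HF(L^t\circ L',K)&\cong HF(L',L\circ K)
\end{align*}
for every brane $K$ in $M^-\times M$.
\end{enumerate}
\end{theorem}

We write $D\Fuk(X)$ for the homotopy category of twisted complexes
over $\Lambda$. It is formed from a finite collection of branes large
enough to contain those under discussion. By (d), we may apply small
Hamiltonian perturbations to put the collection in general position,
and we suppress these from the notation.

The drum is symmetric in its three seams. So if $K_{23}$ is a
diagonal, then $\mathbf 1$ is also cyclic for $CF(K_{12})$, and
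\eqref{cyclic} can be solved for the cochain on $K_{12}$ when the
other two are given. The same holds with the roles of $K_{12}$ and
$K_{23}$ exchanged.

\begin{lemma}[The unit]\label{unit}
The isomorphism classes over $\Lambda_0$ of brane structures on
$\Delta$ form a group $\mathcal G$ under composition. Its unit,
denoted $\Delta$, satisfies $L\circ\Delta\cong L$ for every brane $L$
in $M$. It also satisfies $(f\times f)\Delta\cong\Delta$ for every
symplectomorphism $f$ of $M$.
\end{lemma}

\begin{proof}
The diagonal is unobstructed by \cite[Theorem 1.9]{fooo:inv}, so
$\mathcal G$ is non-empty. Composition is associative. By the
preceding paragraph, the equations $\Phi\circ\Phi'=\Phi''$ can be
solved for either factor on the left. Hence $\mathcal G$ is a group.
For the same reason, every brane $L$ has the form $L'\circ\Delta$, and
so $L\circ\Delta\cong L'\circ(\Delta\circ\Delta)\cong L$. Finally,
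$f\times f$ acts on $\mathcal G$ by a group automorphism, which must
fix the unit.
\end{proof}

\subsection{Locality}

We need one more fact. It is a property of the way the structures in
Theorem \ref{fukaya} are constructed, and is not among the theorems
quoted above.

By a {\em system} we mean the family of moduli spaces that defines one
of these structures. So a system consists of polygons, or of drums
together with the polygons on their seams, possibly parametrized by a
path of almost complex structures. A {\em subsystem} is a family of
unions of components of these spaces. It must be closed under taking
the factors of boundary strata, and under adding or forgetting marked
points that are not corners.

\begin{proposition}[Locality]\label{local}
\mbox{}
\begin{enumerate}
\item[(a)] Each structure map is a convergent sum of composites of
maps defined by non-empty moduli spaces of its system.
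\item[(b)] Let $\mathcal P'$ and $\mathcal P$ be systems. Suppose
given local symplectomorphisms, defined near the Lagrangians and all
the curves of $\mathcal P'$, that respect the almost complex
structures, Lagrangians and relative spin structures. Suppose that
they identify $\mathcal P'$ with a subsystem of $\mathcal P$. Then the
auxiliary data for $\mathcal P$ pull back to auxiliary data for
$\mathcal P'$. With these data, the structure maps of $\mathcal P'$
are those of the subsystem.
\end{enumerate}
\end{proposition}

\begin{proof}
The construction in \cite{fu} has three stages.

First, Kuranishi structures are built from obstruction bundle data
\cite{fooo:const}. These are finite-dimensional spaces of
$(0,1)$-forms attached to the maps near a holomorphic curve. The data,
and the resulting charts, involve only an arbitrarily small
neighborhood of the images of the curves. They therefore pull back.

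Second, one chooses CF-perturbations on the Kuranishi spaces below an
energy cutoff, and defines truncated operations by integration along
the fibers of evaluation maps \cite{fooo:kur}. In both stages, the
conditions imposed on one moduli space refer only to that space, its
evaluation maps, its boundary factors and its forgetful maps. Hence
data that satisfy the conditions for a system also satisfy them for a
subsystem.

Third, the cutoff is removed by integrating pseudo-isotopies between
successive truncations. These pseudo-isotopies are defined in the same
way, on the products of the moduli spaces with an interval. Their
integration is a sum of composites indexed by trees, which proves (a).
For an operation belonging to a subsystem, the vertices of these trees
are labeled by factors of its boundary strata and so belong to the
subsystem. This proves (b).
\end{proof}

\section{Fukaya and Floer versions of the exact triangle}\label{triangle}

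We now make $A_\pm$ into branes and show that their composition is a
mapping cone.

\subsection{Vertical curves}

An almost complex structure on a flat bundle over a surface is {\em
fibered} if it is the sum of a complex structure on the base and
compatible almost complex structures on the fibers. The latter may
vary from fiber to fiber. The space of fibered structures is
contractible. Fix a compatible $J$ on $E$ that is fibered on $E-Q$ and
translation invariant over the ends. Then $\pi$ is holomorphic on
$E-Q$.

\begin{lemma}[Confinement]\label{vertical}
\mbox{}
\begin{enumerate}
\item[(a)] The component in $E$ of a stable disk with boundary on
$A_\pm$ lies in a single fiber over $\gamma_\pm$.
\item[(b)] Consider a drum for $A_+\circ A_-$ whose patch in $E$ has
input over $z\in\{x,y\}$ and output over $z'\in\{x,y\}$. Either
$(z,z')=(x,y)$, or $z=z'$ and the patch, with its bubbles, lies in the
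fiber over $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\pi$ continuously to $E$ by mapping $Q$ into $\Box$. Let $f$
be the patch in $E$. The map $\pi f$ has a degree over each component
of $S-(\gamma_+\cup\gamma_-)$. This degree is zero over the unbounded
components. Over the bigon it is some $d\ge0$, because $\pi f$ is
holomorphic over the part of the bigon outside $\Box$.

The lower boundary of $\pi f$ runs in $\gamma_-$ from $z'$ to $z$. As
a chain it is $d$ times the lower side of the bigon, which runs from
$y$ to $x$. Taking boundaries gives
$$ [z]-[z']=d\,([x]-[y]). $$
So either $d=1$ and $(z,z')=(x,y)$, or $d=0$ and $z=z'$.

Suppose that $d=0$. Near the boundary of the strip, $\pi f$ is
holomorphic. If it were non-constant there, it would have positive
degree over some point outside $\Box$. So it is locally constant near
the boundary, and hence constant by unique continuation.

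The same argument applies to a disk with boundary over one of the
circles, since every component of the complement of that circle is
unbounded. It also applies to a sphere that meets $Y_+\cup Y_-$. This
proves (a) and the claim about bubbles.
\end{proof}

The argument also applies to a product $M\times\Sigma$ with any
fibered structure, provided that the circles used have no bounded
complementary region in the surface $\Sigma$. In that case all disks
and drums are {\em vertical}, that is, contained in a fiber.

\subsection{Brane structures on the correspondences}\label{standard}

Orient $\gamma_\pm$, and give every circle below the bounding spin
structure. Identify a neighborhood of $\gamma_\pm$ with a neighborhood
of the zero section of $T^*S^1$, and trivialize $E$ over it by
$m_\pm$. Then $A_\pm$ becomes the product of $\Delta$ with the zero
section. For a product almost complex structure on $M\times T^*S^1$,
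it has the brane structure of Theorem \ref{fukaya}(e), where $\Delta$
is the unit and the circle has the zero cochain.

Transport this brane along a path of fibered structures, ending with
one that agrees with $J$ near $Y_\pm$. By Lemma \ref{vertical}(a) and
Proposition \ref{local}(b), the result is a brane structure on $A_\pm$
in the original ambient manifold. We call it {\em standard}.

All the curves used in this definition are vertical. So by Proposition
\ref{local}(b), the standard structure depends only on the trivialized
bundle near the circle. In particular, suppose that this neighborhood
is embedded in a product $M\times\Sigma$ as above. Then the standard
structure is the product brane structure in $M\times\Sigma$,
transported to the given fibered almost complex structure.

\subsection{The mapping cone}

\begin{proposition}[The composition as a cone]\label{cone}
There is a class $\Phi\in\mathcal G$ and an exact triangle in
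$D\Fuk(M^-\times M)$
$$ A_+\circ A_-\longrightarrow\Phi\longrightarrow(\id\times\tau)\Phi
\longrightarrow(A_+\circ A_-)[1]. $$
\end{proposition}

\begin{proof}
By Proposition \ref{geom}(a), the underlying Lagrangian is $K=K_x\sqcup
K_y$, with $K_x=\Delta$ and $K_y=\graph(\tau)$. It has transverse
self-intersection, because the fixed points of $\tau$ are
non-degenerate. Let $b$ be the solution of \eqref{cyclic}.

\step{Step 1: The bounding cochain is triangular.}
Decompose the module as
$$ \M=\bigoplus_{z,z'\in\{x,y\}}\M_{z,z'}. $$
Here $z$ is the crossing over which the patch in $E$ converges, and
$K_{z'}$ is the sheet on the third seam. The cyclic element is
$\mathbf 1=\mathbf 1_x+\mathbf 1_y$, with $\mathbf 1_z\in\M_{z,z}$. The
map $\bar{\mathfrak n}$ counts constant drums, so it takes
$CF(K_{z'},K_z)$ isomorphically to $\M_{z,z'}$.

The operations $\mathfrak n_k$ change the second index only as
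prescribed by their inputs from $CF(K)$. By Lemma \ref{vertical}(b)
and Proposition \ref{local}(a), they never change the first index from
$y$ to $x$.

Call $a\in CF(K)$ {\em triangular} if its component in $CF(K_y,K_x)$
vanishes. A contribution to the component of $\sum_k\mathfrak
n_k(\mathbf 1;a,\dots,a)$ in $\M_{x,y}$ must come from $\mathbf 1_x$,
with a chain of inputs leading from $K_y$ to $K_x$. For triangular $a$
there is no such chain. The solution $b$ is the $T$-adic limit of the
iteration
$$ a\longmapsto a-\bar{\mathfrak n}^{-1}\sum_k\mathfrak n_k(\mathbf 1;a,\dots,a), $$
starting from $a=0$. Each iterate is triangular, and so $b$ is
triangular.

Write $b=b_x+b_y+\varsigma$, with $b_z\in CF(K_z)$ and $\varsigma\in
CF(K_x,K_y)$. The Maurer-Cartan equation says that $b_x$ and $b_y$ are
bounding cochains and that $\varsigma$ is a closed morphism of odd
degree between the resulting branes. So $(K,b)$ is a two-term twisted
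complex, and we have an exact triangle
\begin{equation}\label{pre}
(K,b)\longrightarrow(K_x,b_x)\longrightarrow(K_y,b_y)[1]\longrightarrow(K,b)[1].
\end{equation}

A chain of triangular inputs that begins and ends at $K_z$ stays at
$K_z$. So the component of \eqref{cyclic} in $\M_{z,z}$ reads
\begin{equation}\label{block}
\sum_k\mathfrak n_k^z(\mathbf 1_z;b_z,\dots,b_z)=0.
\end{equation}
Here $\mathfrak n^z_k$ is defined by the drums with both ends over $z$
and third seam on $K_z$. By Lemma \ref{vertical}, these drums are
vertical, and together with the disks on $A_+$, $A_-$ and $K_z$ they
form a subsystem.

\step{Step 2: Each diagonal block is a composition in a product.}
Let $\Sigma$ be a once-punctured torus with a cylindrical end. Let
$\delta_+,\delta_-\subset\Sigma$ be circles that meet transversally at
one point. Let
$$ A_+^0\subset M^-\times(M\times\Sigma),\qquad A_-^0\subset(M\times\Sigma)^-\times M $$
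be the product branes formed from the unit $\Delta$ and $\delta_\pm$.
Their composition $\Phi:=A_+^0\circ A_-^0$ is a brane structure on
$\Delta$.

For each $z\in\{x,y\}$ there is an area-preserving immersion $j_z:U\to
S-\Box$ of a thin neighborhood $U$ of $\delta_+\cup\delta_-$. It takes
$\delta_\pm$ diffeomorphically to $\gamma_\pm$, and takes the crossing
point to $z$. The intersection signs at $x$ and $y$ are opposite. So
we may orient $\delta_\pm$ in such a way that $j_x$ preserves the
orientations of both circles, while $j_y$ reverses only that of
$\delta_-$.

The flat bundle $j_z^*E$ has trivial monodromy along both circles.
Hence the trivialization $m_+$ over $\delta_+$ extends to an
isomorphism $j_z^*E\cong M\times U$. By \eqref{Theta}, over $\delta_-$
we then have
$$ m_-=f_z(m_+),\qquad f_x=\id,\quad f_y=\tau. $$
Pull back $J$ and, after shrinking $U$, extend it to a fibered
structure on $M\times\Sigma$.

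All disks and drums for $\delta_\pm$ in $M\times\Sigma$ are vertical.
So the local symplectomorphism $M\times U\to E$ identifies their
system with the subsystem of Step 1. By Proposition \ref{local}(b),
equation \eqref{block} is the equation that defines the composition,
in $M\times\Sigma$, of the pull-backs of $A_+$ and $A_-$. By Section
\ref{standard}, these pull-backs are
$$ A_+^0\qquad\text{and}\qquad(f_z^{-1}\times\id_\Sigma\times\id_M)A_-^0, $$
except that the second has its orientation reversed when $z=y$.

\step{Step 3: Comparison of the two blocks.}
For $z=x$, Step 2 and Theorem \ref{fukaya}(d) give $(K_x,b_x)\cong\Phi$.

For $z=y$, Lemma \ref{unit} shows that the product brane $A_-^0$ is
invariant under $\tau\times\id_\Sigma\times\tau$. Therefore
$$ (\tau^{-1}\times\id_\Sigma\times\id_M)A_-^0\cong(\id_M\times\id_\Sigma\times\tau)A_-^0. $$
Composition commutes with symplectomorphisms of the last factor. Taking
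the reversal of orientation into account, we obtain
$(K_y,b_y)[1]\cong(\id\times\tau)\Phi$. Substituting both
identifications in \eqref{pre} completes the proof.
\end{proof}

\subsection{Proof of the exact triangle}

\begin{proof}[Proof of Theorem \ref{main}]
A Hamiltonian isotopy of $\tau_C$ does not change the isomorphism
class of its graph. So we may take $\tau_C=\tau$, with non-degenerate
fixed points.

Transport the standard brane structure from $A_-$ to $A_-'$ by
$\phi\times\id$. The two branes are isomorphic by Theorem
\ref{fukaya}(d). By Theorem \ref{fukaya}(c), so are their compositions
with $A_+$. Thus $A_+\circ A_-$ is isomorphic to a brane with
underlying Lagrangian $Z'$. (A perturbation of $A_-'$ into general
position changes $Z'$ only by an exact isotopy.) By Proposition
\ref{geom}(b) and Hamiltonian invariance, it is then isomorphic to a
brane $Z_1$ with underlying Lagrangian $Z$. Proposition \ref{cone}
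becomes an exact triangle
$$ Z_1\longrightarrow\Phi\longrightarrow(\id\times\tau)\Phi\longrightarrow Z_1[1]. $$

Apply the $A_\infty$ functor $\Phi^{-1}\circ(\,\cdot\,)$, where the
inverse is taken in $\mathcal G$. This functor preserves exact
triangles, does not change the underlying Lagrangians, and commutes
with $\id\times\tau$. The second and third terms become the unit
$\Delta$ and $(\id\times\tau)\Delta=\graph(\tau)$. The brane structure
on $Z$ required in the theorem is $\Phi^{-1}\circ Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{floer}]
Apply the $A_\infty$ functor $L^1\circ(\,\cdot\,)$ to the triangle,
and then apply $HF(L^0,\,\cdot\,)$. By Lemma \ref{unit} and Theorem
\ref{fukaya}(d),
$$ L^1\circ\Delta\cong L^1,\qquad
L^1\circ\graph(\tau_C)\cong\tau_C(L^1\circ\Delta)\cong\tau_CL^1. $$
This gives the sequence. The brane $L^1\circ Z$ is the immersion of
$(L^1\cap C)\times_BC$ into $M$ by the second projection. Its
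intersections with $L^0$ are the stated pairs.
\end{proof}

\section{Identification of the third term}\label{identify}

Throughout this section $c\ge2$. We identify the bounding cochain on
$Z$ by showing that there are few candidates for it.

\subsection{Homogeneity}

Consider disks or drums whose boundary and seam conditions, including
the composition, are connected embedded Lagrangians. Each class of
such curves has an area and a Maslov index, and we call this pair its
{\em period}. For a drum, the index is computed by joining the two
ends through a path in the composition, which closes it up to a
quilted torus.

By the dimension formula, a class of period $(\lambda,j)$ contributes
$T^\lambda$ times a map whose degree is $j$ less than that of the
corresponding operation of period zero. Suppose that all periods lie
in $\Pi$. Then the iteration that solves \eqref{cyclic} preserves
homogeneity, whichever seam it is solved for. Transport along a
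pseudo-isotopy preserves homogeneity as well.

\begin{lemma}[Homogeneity of the third term]\label{homog}
The bounding cochain of $Z$ can be chosen homogeneous. If $C^t$ and
$C$ have homogeneous bounding cochains, then so does $C^t\circ C$.
\end{lemma}

\begin{proof}
\step{Step 1: The classes $(\omega_E,2c_1(E))$ take values in $\Pi$ on
$H_2(E)$.} The complement of $W_+$ in $E_0$ is the submanifold
$\{q=0\}$, of codimension $c+1\ge3$. So $H_2(M)=H_2(W_+)$ surjects
onto $H_2(E_0)$. Up to homotopy, $E$ is obtained from $E_0$ by
attaching two copies of $M\times[0,1]$ along their ends. Hence the
remaining generators of $H_2(E)$ are the tori $\ell\times\gamma_\pm\subset
Y_\pm$, for loops $\ell$ in $M$. Both classes vanish on these tori,
because
\begin{equation}\label{onY}
\omega_E|_{Y_\pm}=m_\pm^*\omega,\qquad TE|_{Y_\pm}\cong m_\pm^*TM\oplus\C.
\end{equation}

\step{Step 2: The disks and drums with seams on $A_+$, $A_-'$ and $Z'$
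have periods in $\Pi$.} View a disk in a product as a quilted sphere,
and close each drum to a quilted torus. We lift the patches in $M$ to
$Y_+$ or $\phi(Y_-)$, each of which is a copy of $M\times S^1$.

The seams already have lifts to these hypersurfaces. A seam on $Z'$
lifts to their intersection, which avoids the bands, so it has winding
number zero in $S^1$. A seam on $A_+$ or $A_-'$ lifts to a boundary
circle of the patch in $E$. This circle also has winding number zero.
Indeed, the class in $H^1(E)$ dual to a cut across the corresponding
band measures the winding number, vanishes on the other hypersurface,
and vanishes on the total boundary of the patch.

So the patches in $M$ lift with the prescribed boundary values, and
the quilt becomes a closed surface in $E$. By \eqref{onY}, this
surface has the same area as the quilt. By \eqref{onY} and the
additivity of Maslov indices under transverse composition
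\cite{ww:quilt}, the index of the quilt is the value of $2c_1(E)$ on
it. Now apply Step 1. The periods of disks on $A_-$ and $Z$ are the
same as those on $A_-'$ and $Z'$.

\step{Step 3: The disks and drums with seams on $C^t$, $C$, $Z$ and
$\Delta$ have periods in $\Pi$.} A seam on $\Delta$ can be erased. A
seam on $Z$ can be replaced by a thin patch in $B$ with seams on $C^t$
and $C$. Since $S^c$ is simply connected, a patch in $B$ lifts to $C$
with any prescribed boundary lift. This produces a closed surface in
$M$. It has the same area and index as the quilt, because
$\omega|_C=p^*\omega_B$ and $TM|_C$ is the sum of $p^*TB$ and the
complexification of the oriented bundle $\ker Dp$.

\step{Step 4: Conclusion.} Step 3 gives the claim about $C^t\circ C$.
For suitable choices, zero is a bounding cochain on $\Delta$
\cite{fooo:inv}. So the elements of $\mathcal G$ with homogeneous
representatives form a non-empty subset. By Step 3 it is closed under
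composition and division, so it is a subgroup and contains the unit.

The curves that define the standard branes and $\Phi$ are vertical, so
they too have periods in $\Pi$. Hence $A_\pm$, $\Phi$ and $\Phi^{-1}$
have homogeneous cochains. By Step 2, so do $A_-'$, $A_+\circ A_-'$
and $Z_1$. By Step 3, so does $\Phi^{-1}\circ Z_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
The fibers of $Z\to B$ are simply connected, so $H^1(Z;\Z_2)=0$. Hence
the two relative spin structures on $Z$ agree. The orientations agree
after a shift.

It remains to compare the two bounding cochains. Suppose that their
difference has leading term $T^\lambda a$. Subtracting the two
Maurer-Cartan equations shows that $da=0$. If $a=df$, the gauge
transformation generated by $\pm T^\lambda f$ removes this term. All
exponents lie in one discrete monoid. So if the leading term is exact
at every stage, these gauge transformations converge to a gauge
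equivalence.

In case (a), the Gysin sequences of $Z\to C\to B$ give
$H^{\odd}(Z;\R)=0$, so $a$ is exact. In case (b), both cochains are
homogeneous by Lemma \ref{homog}. Each component of $a$ therefore has
a degree $d$ with $(\lambda,1-d)\in\Pi$, and is exact by hypothesis.
Choosing primitives degree by degree keeps the cochains homogeneous,
so the induction continues.
\end{proof}

\subsection{Lagrangian spheres}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $n=\dim C$. If $n$ is even, then $Z\cong C^t\circ C$ up to shift
by Theorem \ref{third}(a). The result then follows from Theorems
\ref{floer} and \ref{fukaya}(e).

Suppose that $n$ is odd, and let $\mathsf v$ be a generator of
$H^n(C;\R)$. By hypothesis, each $a\in\Lambda_+$ gives a brane $C_a$
with bounding cochain $a\mathsf v$ in the minimal model.

\step{Step 1: We have $Z\cong C_a^t\circ C_{a'}$, up to shift, for some
$a,a'$.} Modulo $\Lambda_+$, the two factors act on the cyclic element
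in \eqref{cyclic} by pulling forms back to $C\times C$. So changing
$a$ or $a'$ by $T^\lambda$ changes the cochain of $C_a^t\circ C_{a'}$
by $\pm T^\lambda$ times the corresponding pull-back of $\mathsf v$,
plus terms of higher order. The two pull-backs span
$H^{\odd}(C\times C;\R)$. We can therefore run the induction in the
proof of Theorem \ref{third}. At each stage we adjust $a$ and $a'$ to
make the leading term of the difference exact, and then remove it by a
gauge transformation.

\step{Step 2: We have $a=a'$.} The complex $CF(C_a,C_a)$ has basis
$1,\mathsf v$ in the minimal model. The unit is closed. The
differential of $\mathsf v$ is the derivative with respect to $a$ of
the curvature $\sum_k\mathfrak m_k(a\mathsf v,\dots,a\mathsf v)$, which
vanishes identically. So $HF(C_a,C_a)\ne0$ for every $a$. By Theorem
\ref{fukaya}(e),
$$ HF(C_{a'},C_a\circ Z)\cong HF(C_a,C_a)\otimes HF(C_{a'},C_{a'})\ne0, $$
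and so $Z$ is not the zero object.

Suppose that $a\ne a'$. In $CF(C_{a'},C_a)$ the differential of $1$ is
$\pm(a-a')\mathsf v$, so this complex is acyclic over $\Lambda$. By
Theorem \ref{fukaya}(e) again, $HF(Z,\Delta)=0$. The triangle of
Theorem \ref{main} then splits, giving
$\graph(\tau_C)\cong\Delta\oplus Z[1]$. But $\graph(\tau_C)$ and
$\Delta$ are related by a symplectomorphism, so their endomorphism
spaces have the same finite dimension. This forces $Z\cong0$, a
contradiction.

Thus $Z\cong C_a^t\circ C_a$ up to shift. Theorems \ref{floer} and
\ref{fukaya}(e) now give the sequence, with the brane $C_a$.
\end{proof}

\end{document}
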